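\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Homeo}{\mathrm{Homeo}_+}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\WLUC}{\mathrm{WLUC}}
\newcommand{\LMC}{\mathrm{LMC}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}
\title[Separate continuity and fixed point properties]{Separate and Joint Continuity in Fixed Point Properties of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

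\begin{abstract}
We study fixed points of separately continuous actions of topological groups on compact spaces. Pachl has asked whether an amenable topological group can have a separately continuous affine action on a compact convex set without a fixed point. We show that it can, even if the group is separable, complete and extremely amenable. On the other hand, we prove that no metrizable group has this behaviour, although its separately continuous actions need not be jointly continuous. The reason is that every minimal, separately continuous action of a metrizable group is jointly continuous up to highly proximal equivalence. For countable groups the positive results extend to all characters below $\covM$, and for extreme amenability this bound is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

A topological group $G$ is {\it amenable} if every continuous affine action of $G$ on a nonempty compact convex set has a fixed point. It is {\it extremely amenable} if every continuous action on a nonempty compact space has one. In both definitions, continuity means joint continuity of the map $(g,x)\mapsto gx$. It is just as natural to require only {\it separate} continuity, i.e.\ that $G$ acts by homeomorphisms and that each orbit map $g\mapsto gx$ is continuous. This is what one obtains, for example, on the dual unit ball of a Banach space from a weakly continuous isometric representation.

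The four resulting fixed point properties were studied by {\sc Mitchell} \cite{mitchell} in 1970. He characterized each of them by the existence of an invariant mean on a suitable space of functions. If $G$ is locally compact or completely metrizable, then there are only two properties, because separately continuous actions on compact spaces are jointly continuous by the theorems of {\sc Ellis} \cite{ellis} and {\sc Namioka} \cite{namioka}. This argument is not available for general groups. {\sc Milnes} and {\sc Pym} \cite{mp} showed that automatic joint continuity fails already for the rational numbers. However, their example does not separate the affine fixed point properties, both of which hold for all abelian groups. {\sc Pachl} \cite[Section 6]{pachl} asked whether some topological group has the fixed point property for jointly continuous affine actions but not for separately continuous ones.

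In this paper we answer this question. We construct a separable, complete, {\it extremely} amenable group which has a separately continuous affine action on a compact convex metrizable set without a fixed point. Thus even the stronger of the two properties for jointly continuous actions does not imply the weaker of the two for separately continuous actions. The group consists of homeomorphisms of the dyadic solenoid which preserve every leaf. Piecewise linear groups of this kind were studied, as discrete groups, by {\sc Matte Bon} and {\sc Triestino} \cite{mbt}. We use the topology of locally uniform convergence over nowhere dense subsets of a transversal. These sets are large enough to carry any given measure. They are also small enough to leave room for cutting the leaves into intervals, which reduces extreme amenability to a theorem of {\sc Pestov} \cite{pestov}. The cutting is a topological counterpart of the approximation by Rokhlin towers used by {\sc Giordano} and {\sc Pestov} \cite{gp} for groups of measurable transformations.

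We also prove that there is no metrizable example. For every metrizable group, complete or not, amenability and extreme amenability are equivalent to their separately continuous versions. This follows from a structure theorem: a minimal, separately continuous action of a metrizable group has a highly proximal extension in common with a jointly continuous one. Highly proximal extensions were studied by {\sc Auslander} and {\sc Glasner} \cite{ag}. Our construction is related to {\sc Zucker}'s description \cite{zucker} of the universal highly proximal extension, in which the action is jointly continuous from the outset.

After fixing notation in Section 1, we prove the structure theorem in Section 2 and deduce the positive results in Section 3. The answer to Pachl's question is Theorem \ref{t.main} in Section 4; that section depends only on Section 1. In the concluding Section 5 we discuss examples. In particular, we show that $\covM$ is the least character of a countable, extremely amenable group which has a separately continuous action without a fixed point.

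\section{Preliminaries and Notation}

\subsection{Actions}
All topological groups and all locally convex spaces are Hausdorff. By an {\it action} of a topological group $G$ we mean an action by homeomorphisms on a nonempty compact Hausdorff space $K$. It is {\it separately continuous} if all orbit maps are continuous. It suffices to check this at the identity $e$. A jointly continuous action is called a {\it flow}. By compactness, an action is a flow if and only if
\begin{equation}\label{eq.joint}
\lim_{g\to e}\|f\circ g-f\|_\infty=0\quad\mbox{for all } f\in C(K).
\end{equation}
Equivalently, for every entourage $E$ of $K$ there is a neighborhood $U$ of $e$ with $(ux,x)\in E$ for all $u\in U$ and $x\in K$.

An action is {\it minimal} if every orbit is dense. In this case, finitely many translates of any nonempty open set cover $K$. By Zorn's lemma, every action has a minimal closed invariant subset. An action is {\it proximal} if every orbit closure in $K\times K$ meets the diagonal. A {\it factor map} is a continuous equivariant surjection. Minimality, proximality and separate continuity pass to factors.

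A factor map $p:\tilde K\to K$ is {\it irreducible} if every nonempty open subset of $\tilde K$ contains $p^{-1}(V)$ for some nonempty open $V\subset K$. For minimal actions one also calls $\tilde K$ a {\it highly proximal extension} of $K$. Note that if $p$ is irreducible and $K$ is a singleton, then so is $\tilde K$.

We write $P(K)$ for the set of Radon probability measures on $K$ with the weak$^*$ topology. An action on $K$ induces an affine action on $P(K)$. By \eqref{eq.joint}, the latter is a flow if the former is.

\subsection{The four fixed point properties}
An {\it affine action} is an action by affine homeomorphisms on a compact convex subset of a real locally convex space. We use the notation of \cite{mitchell} for the following properties of $G$.
\begin{itemize}
\item[(F1)] Every jointly continuous action has a fixed point.
\item[(F2)] Every jointly continuous affine action has a fixed point.
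\item[(F3)] Every separately continuous action has a fixed point.
\item[(F4)] Every separately continuous affine action has a fixed point.
\end{itemize}
Thus (F1) is extreme amenability and (F2) is amenability; see \cite{gh} for a survey. Clearly,
\begin{equation}\label{eq.trivial}
\mathrm{(F3)}\Rightarrow\mathrm{(F1)}\Rightarrow\mathrm{(F2)}
\quad\mbox{and}\quad
\mathrm{(F3)}\Rightarrow\mathrm{(F4)}\Rightarrow\mathrm{(F2)}.
\end{equation}

For $f\in C_b(G)$ put $L_gf(x)=f(gx)$. The spaces $\LUC(G)\subset\WLUC(G)\subset\LMC(G)$ consist of those $f$ for which $g\mapsto L_gf$ is continuous with respect to the norm topology, the weak topology, and the topology induced by the multiplicative functionals on $C_b(G)$, respectively.

\begin{thm}\label{t.mitchell} {\rm (}{\sc Mitchell} \cite{mitchell}{\rm )}
A topological group $G$ has {\rm (F1)}, respectively {\rm (F3)}, if and only if $\LUC(G)$, respectively $\LMC(G)$, has a multiplicative left invariant mean. It has {\rm (F2)}, respectively {\rm (F4)}, if and only if $\LUC(G)$, respectively $\WLUC(G)$, has a left invariant mean.
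\end{thm}

If $\Gamma$ is a dense subgroup of $G$, then restriction identifies $\LUC(G)$ with $\LUC(\Gamma)$. Hence (F1) and (F2) pass to dense subgroups.

\subsection{Character and category}
The {\it character} $\chi(G)$ is the least cardinality of a neighborhood base at $e$. It is countable if and only if $G$ is metrizable. The cardinal $\covM$ is the least number of nowhere dense sets which cover the Cantor set. No nonempty compact metrizable space is a union of fewer than $\covM$ nowhere dense sets. We have $\aleph_1\leq\covM\leq 2^{\aleph_0}$, and $\covM>\aleph_1$ is consistent with ZFC, see \cite{bj}.

\section{Minimal Actions and Equicontinuity}

In this section and the next, we work under the following hypothesis.
\begin{itemize}
\item[(H)] $G$ is metrizable, or $G$ is countable and $\chi(G)<\covM$.
\end{itemize}
We begin with a category argument of the kind used in \cite{namioka}. Here it is applied to the compact space, so no completeness of the group is needed.

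\begin{lem}\label{l.baire}
Assume {\rm (H)} and let $G$ act minimally and separately continuously on $K$. For every nonempty open $W\subset K$, there are a nonempty open $O\subset K$ and a neighborhood $U$ of $e$ such that $UO\subset W$.
\end{lem}

\begin{proof}
If $G$ is countable, we may assume that $K$ is metrizable. Indeed, pick a nonzero real function $f\in C(K)$ which vanishes outside $W$, and define $\pi:K\to\R^G$ by $\pi(x)=(f(gx))_{g\in G}$. Then $\pi(K)$ is a metrizable factor of $K$ for the action $(hz)_g=z_{gh}$. The set $W_0=\{z\in\pi(K):z_e\neq0\}$ is nonempty and open, and $UO_0\subset W_0$ implies $U\pi^{-1}(O_0)\subset W$.

Now choose a nonempty open set $W'$ with $\overline{W'}\subset W$ and a neighborhood base $\mathcal{U}$ at $e$ of cardinality $\chi(G)$. For $U\in\mathcal{U}$, the set
\[ A_U:=\bigcap_{u\in U}u^{-1}\overline{W'} \]
is closed. As the orbit maps are continuous, the sets $A_U$ cover $W'$. By minimality, there is a finite $F\subset G$ such that the sets $gA_U$ with $g\in F$ and $U\in\mathcal{U}$ cover $K$. Either this cover is countable, or $K$ is metrizable and the cover has fewer than $\covM$ members. In both cases some $A_U$ has nonempty interior $O$, and $UO\subset\overline{W'}\subset W$.
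\end{proof}

The lemma provides functions which satisfy \eqref{eq.joint}, at the price of being only semicontinuous.

\begin{lem}\label{l.bump}
In the situation of Lemma \ref{l.baire}, there is a lower semicontinuous function $\varphi$ on $K$ with $\one_O\leq\varphi\leq\one_W$ and $\|\varphi\circ g-\varphi\|_\infty\to0$ as $g\to e$.
\end{lem}

\begin{proof}
Choose a continuous right invariant pseudometric $d$ on $G$ with $\{h:d(h,e)<1\}\subset U$, and put $\psi(h)=\max\{0,1-d(h,e)\}$. Define
\[ \varphi:=\sup_{h\in G}\psi(h)\one_{hO}. \]
This function is lower semicontinuous, equals $1$ on $O$ and vanishes outside $UO$. Moreover, $\varphi\circ g=\sup_{h}\psi(gh)\one_{hO}$, and $|\psi(gh)-\psi(h)|\leq d(gh,h)=d(g,e)$. Hence $\|\varphi\circ g-\varphi\|_\infty\leq d(g,e)$.
\end{proof}

We can now prove the structure theorem. The example in Section 5.2 shows that the action on $K$ itself need not be jointly continuous.

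\begin{thm}\label{t.structure}
Assume {\rm (H)} and let $G$ act minimally and separately continuously on $K$. Then there exist a minimal flow $Z$, a minimal, separately continuous action on a space $\tilde K$, and irreducible factor maps
\[ p:\tilde K\to K\quad\mbox{and}\quad q:\tilde K\to Z. \]
\end{thm}

\begin{proof}
Let $\mathcal{B}$ be the commutative $C^*$-algebra of bounded Borel functions on $K$ modulo the closed ideal of functions which vanish outside a meager set. Since $K$ is a Baire space, $C(K)$ embeds into $\mathcal{B}$. The group $G$ acts on $\mathcal{B}$ by the automorphisms $g\cdot b=b\circ g^{-1}$. Put
\[ \mathcal{A}:=\{b\in\mathcal{B}:\|g\cdot b-b\|\to0\mbox{ as }g\to e\}. \]
This is a unital $C^*$-subalgebra of $\mathcal{B}$. It is invariant, because $\|g\cdot(h\cdot b)-h\cdot b\|=\|(h^{-1}gh)\cdot b-b\|$. Let $\mathcal{D}$ be the $C^*$-subalgebra generated by $C(K)$ and $\mathcal{A}$.

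We let $Z$ and $\tilde K$ be the Gelfand spectra of $\mathcal{A}$ and $\mathcal{D}$. The inclusions of $C(K)$ and $\mathcal{A}$ into $\mathcal{D}$ induce factor maps $p$ and $q$. By \eqref{eq.joint}, $Z$ is a flow. As $C(K)$ and $\mathcal{A}$ generate $\mathcal{D}$, the map $(p,q)$ embeds $\tilde K$ into $K\times Z$. Thus the action on $\tilde K$ is separately continuous.

To prove irreducibility, let $\Omega\subset\tilde K$ be nonempty and open. Pick a nonzero $b\geq0$ in $\mathcal{D}=C(\tilde K)$ which vanishes outside $\Omega$, and represent $b$ by a nonnegative Borel function on $K$. For some $c>0$, the set where this function exceeds $c$ is not meager. Having the Baire property, it is comeager in some nonempty open $W\subset K$. Hence
\[ b\geq c\,\one_W\quad\mbox{in }\mathcal{B}. \]
Choose a nonzero $f\in C(K)$ with $0\leq f\leq\one_W$, and choose $\varphi$ as in Lemma \ref{l.bump}. The class of $\varphi$ is a nonzero positive element $\hat\varphi$ of $\mathcal{A}=C(Z)$. The order of $\mathcal{D}$ is inherited from $\mathcal{B}$. Thus, as functions on $\tilde K$,
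\[ b\geq c\,f\circ p\quad\mbox{and}\quad b\geq c\,\hat\varphi\circ q. \]
It follows that $\Omega$ contains both $p^{-1}(\{f>0\})$ and $q^{-1}(\{\hat\varphi>0\})$. So $p$ and $q$ are irreducible.

Finally, a nonempty closed invariant subset of $\tilde K$ is mapped onto $K$ by $p$, since $K$ is minimal. Its complement therefore contains no fiber of $p$ and is empty by irreducibility. Hence $\tilde K$ is minimal, and so is its factor $Z$.
\end{proof}

\section{Applications to Fixed Point Properties}

We first treat actions which are not assumed to be affine. Recall from \cite{glasner} that $G$ is {\it strongly amenable} if every proximal flow of $G$ has a fixed point.

\begin{thm}\label{t.extreme}
Assume {\rm (H)}.
\begin{enumerate}
\item $G$ is extremely amenable if and only if it has {\rm (F3)}.
\item $G$ is strongly amenable if and only if every proximal, separately continuous action of $G$ has a fixed point.
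\end{enumerate}
\end{thm}

\begin{proof}
In both cases the condition is clearly sufficient. For necessity, let $K$ be a minimal subset of the action in question and apply Theorem \ref{t.structure}. It is enough to show that $Z$ is a singleton, for then so are $\tilde K$ and $K$. In (1) this is immediate, since $Z$ is a minimal flow.

In (2) it suffices to prove that $\tilde K$, and hence $Z$, is proximal. Let $L\subset\tilde K\times\tilde K$ be an orbit closure. Since $K$ is proximal, there is $(x,y)\in L$ with $p(x)=p(y)$. Fix $z\in\tilde K$ and an open neighborhood $\Omega$ of $z$. Choose a nonempty open $V\subset K$ with $p^{-1}(V)\subset\Omega$, and $g\in G$ with $gp(x)\in V$. Then $(gx,gy)\in L\cap(\Omega\times\Omega)$. As $L$ is closed and $\Omega$ was arbitrary, $(z,z)\in L$.
\end{proof}

In the affine case, an invariant measure on $Z$ does not directly give an invariant measure on $K$, because its lifts to $\tilde K$ need not be invariant. However, each lift gives a uniformly positive mass to all translates of a given nonempty open set, and this turns out to be enough.

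\begin{thm}\label{t.amenable}
Assume {\rm (H)} and consider the following statements.
\begin{enumerate}
\item $G$ is amenable.
\item $G$ has {\rm (F4)}.
\item Every separately continuous action of $G$ has an invariant Radon probability measure.
\end{enumerate}
Then {\rm (1)} and {\rm (2)} are equivalent. If $G$ is metrizable, all three statements are equivalent.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) is trivial.

(1) $\Rightarrow$ (2): Let $G$ act affinely and separately continuously on $Q$. By Zorn's lemma, we may assume that $Q$ has no nonempty, proper, closed, convex, invariant subset. Let $K\subset Q$ be a minimal closed invariant set. We suppose that $K$ has more than one point and derive a contradiction.

Pick a continuous linear functional $\ell$ which is not constant on $K$. For a suitable positive multiple $a$ of $\ell-\max_Q\ell$, we have $\max_Q a=0$, and
\[ W:=\{x\in K:a(x)<-1\} \]
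is nonempty. Let $Z,\tilde K,p,q$ be as in Theorem \ref{t.structure}. Since $q$ is irreducible, there is a nonempty open $V\subset Z$ with $q^{-1}(V)\subset p^{-1}(W)$.

Applying (F2) to $P(Z)$, we find an invariant measure $\lambda\in P(Z)$. Finitely many translates of $V$ cover $Z$, whence $c:=\lambda(V)>0$. By the Hahn--Banach theorem, there is $\nu\in P(\tilde K)$ with $q_*\nu=\lambda$. Let $b\in Q$ be the barycenter of $p_*\nu$. For $g\in G$, the function $a\circ g$ is continuous, affine and nonpositive on $Q$. Therefore
\[ a(gb)=\int_{\tilde K}a(p(gx))\,d\nu(x)\leq-\nu\big(g^{-1}q^{-1}(V)\big)=-\lambda(g^{-1}V)=-c. \]
Thus the closed, convex, invariant set $\{x\in Q: a(gx)\leq-c\mbox{ for all }g\in G\}$ is nonempty. It is a proper subset of $Q$, since $\max_Qa=0$. This contradicts our assumption on $Q$.

(3) $\Rightarrow$ (2): The barycenter of an invariant measure is a fixed point.

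(2) $\Rightarrow$ (3) for metrizable $G$: Let $G$ act separately continuously on $K$. For $f\in C(K)$ and $\mu\in P(K)$, the function $g\mapsto\int f(gx)\,d\mu(x)$ is sequentially continuous by dominated convergence, hence continuous. So (F4) applies to $P(K)$.
\end{proof}

By Theorem \ref{t.mitchell}, these results can be restated in terms of invariant means. In the amenable case we obtain more than existence.

\begin{cor}
Assume {\rm (H)}. Every left invariant mean on $\LUC(G)$ extends to a left invariant mean on $\WLUC(G)$.
\end{cor}

\begin{proof}
The formula $(gm)(f)=m(L_gf)$ defines an affine action of $G$ on the weak$^*$ compact set of means on $\WLUC(G)$. It is separately continuous by the definition of this space. The means which extend a given left invariant mean on $\LUC(G)$ form a closed, convex, invariant subset, which is nonempty by the Hahn--Banach theorem. As $G$ is amenable by Theorem \ref{t.mitchell}, this subset contains a fixed point by Theorem \ref{t.amenable}.
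\end{proof}

\section{Homeomorphisms of the Solenoid}

We now show that the results of Section 3 fail for general groups. Let $Y$ be the compact group of $2$-adic integers. It is a Cantor set, and the cosets of the subgroups $2^nY$ form a base of its topology. The dyadic solenoid $S$ is the quotient of $Y\times\R$ by the action of $\Z$ given by $(y,t)\mapsto(y+k,t-k)$. It is compact and metrizable. We write $[y,t]$ for the class of $(y,t)$.

Let $H=\Homeo(\R)$ be the Polish group of increasing homeomorphisms of $\R$, with the topology of locally uniform convergence. For compact $C\subset Y$, the space $C(C,H)$ with the compact-open topology and pointwise composition is again a Polish group.

\begin{defn}
In this section, $G$ denotes the group of all continuous maps $\gamma:Y\to H$, $y\mapsto\gamma_y$, such that
\begin{equation}\label{eq.equiv}
\gamma_{y+k}(t-k)=\gamma_y(t)-k\quad\mbox{for all } y\in Y,\ t\in\R,\ k\in\Z.
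\end{equation}
\end{defn}

By \eqref{eq.equiv}, the formula $\gamma[y,t]=[y,\gamma_y(t)]$ defines an action of $G$ on $S$ by homeomorphisms. For the same reason, the displacement $\gamma_y(t)-t$ is a continuous function of $[y,t]\in S$. In particular, it is bounded.

\begin{lem}\label{l.nomeasure}
No measure in $P(S)$ is invariant under $G$.
\end{lem}

\begin{proof}
Every orientation preserving homeomorphism of $\R/\Z$ lifts to an element of $H$ which commutes with the integer translations, and thus to a constant map in $G$. Hence the image of a $G$-invariant measure under $[y,t]\mapsto t+\Z$ would be invariant under all orientation preserving homeomorphisms of $\R/\Z$. Invariance under rotations forces it to be Lebesgue measure, which does not have this property.
\end{proof}

We call a collection $\fC$ of compact, nowhere dense subsets of $Y$ {\it admissible} if it covers $Y$ and is closed under finite unions. The largest such collection, consisting of all compact nowhere dense sets, is denoted by $\fN$. For admissible $\fC$, let $\tau_\fC$ be the coarsest topology on $G$ for which the restriction maps $G\to C(C,H)$, $C\in\fC$, are continuous. This is a Hausdorff group topology. A neighborhood base at the identity is given by the sets
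\begin{equation}\label{eq.base}
U(C,r,\delta):=\{\gamma\in G:|\gamma_y(t)-t|<\delta\mbox{ for all }y\in C,\ |t|\leq r\},
\end{equation}
where $C\in\fC$, $r$ is a positive integer and $\delta>0$ is rational.

\begin{prop}\label{p.separate}
\begin{enumerate}
\item For every admissible $\fC$, the action of $(G,\tau_\fC)$ on $S$ is separately continuous.
\item The action of $(G,\tau_\fN)$ on $P(S)$ is separately continuous.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\fC$ covers $Y$, the map $\gamma\mapsto\gamma_y(t)$ is continuous for all $y$ and $t$.

(2) Let $\mu\in P(S)$, $f\in C(S)$ and $\eps>0$. The quotient map is a Borel isomorphism from $Y\times[0,1)$ onto $S$, so we may view $\mu$ as a measure on $Y\times[0,1)$. Let $\nu$ be its marginal on $Y$. As $\nu$ has only countably many atoms and all nonempty open subsets of $Y$ are uncountable, there is a countable dense $\nu$-null set. This set is contained in an open set of measure less than $\eps$. Its complement $C$ belongs to $\fN$ and satisfies $\nu(Y\setminus C)<\eps$.

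By uniform continuity on $Y\times[-1,2]$, there is a rational $\delta\in(0,1)$ such that $|f([y,s])-f([y,t])|<\eps$ whenever $y\in Y$, $t\in[0,1]$ and $|s-t|<\delta$. For $\gamma\in U(C,1,\delta)$ we split the integral according to whether $y\in C$ and obtain
\[ \int_S|f\circ\gamma-f|\,d\mu\leq\eps+2\eps\|f\|_\infty. \]
Thus the orbit map of $\mu$ is continuous at the identity.
\end{proof}

To prove extreme amenability, we use the following theorem.

\begin{thm}\label{t.pestov} {\rm (}{\sc Pestov} \cite{pestov}{\rm )}
The group $\Homeo[0,1]$ of increasing homeomorphisms of $[0,1]$, with the topology of uniform convergence, is extremely amenable.
\end{thm}

A product of two extremely amenable groups is extremely amenable, since the second factor acts on the fixed point set of the first. We also need a variant of the familiar fact that extreme amenability passes to closures of directed unions.

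\begin{lem}\label{l.approx}
Let $\Lambda$ be a topological group. Suppose that for every finite $F\subset\Lambda$ and every neighborhood $U$ of the identity, there are an extremely amenable group $A$ and a continuous homomorphism $j:A\to\Lambda$ with $F\subset Uj(A)$. Then $\Lambda$ is extremely amenable.
\end{lem}

\begin{proof}
Let $X$ be a flow of $\Lambda$. For a finite $F\subset\Lambda$ and a closed entourage $E$ of $X$, consider the closed set
\[ X(F,E):=\{x\in X:(gx,x)\in E\mbox{ for all }g\in F\}. \]
Choose $U$ such that $(ux,x)\in E$ for all $u\in U$ and $x\in X$, and then choose $A$ and $j$ as in the hypothesis. There is a point $x$ fixed by $j(A)$. For $g\in F$ we have $gx\in Ux$, so $x\in X(F,E)$. The sets $X(F,E)$ are therefore nonempty and directed downwards. Any point in their intersection is fixed by $\Lambda$.
\end{proof}

\begin{prop}\label{p.ea}
For every admissible $\fC$, the group $(G,\tau_\fC)$ is extremely amenable.
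\end{prop}

\begin{proof}
We verify the hypothesis of Lemma \ref{l.approx}. Let $F\subset G$ be finite and $U=U(C,r,\delta)$. Choose an integer $D\geq1$ such that
\[ |\gamma_y(t)-t|\leq D\quad\mbox{for all }\gamma\in F,\ y\in Y,\ t\in\R, \]
and put $N=r+3D$. The set $\bigcup_{|k|\leq N}(C+k)$, where $k$ runs through the integers, is compact and nowhere dense. Hence it is disjoint from some coset $Y_0$ of $LY$, where $L$ is a power of $2$ with $L>4D$.

{\it Step 1: the group $A$.} Let $A=C(Y_0,\Homeo[0,L])$ with the topology of uniform convergence. For $2^m\geq L$, the maps which are constant on the cosets of $2^mY$ form a subgroup $A_m$ isomorphic to a finite power of $\Homeo[0,1]$. By Theorem \ref{t.pestov}, $A_m$ is extremely amenable. The subgroups $A_m$ increase, and their union is dense by uniform continuity. Thus $A$ is extremely amenable by Lemma \ref{l.approx}.

{\it Step 2: the homomorphism $j$.} For $y\in Y$ put
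\[ P_y:=\{k\in\Z:y+k\in Y_0\}. \]
This is a coset of $L\Z$ which depends only on $y$ modulo $LY$. It cuts $\R$ into intervals of length $L$. For $\beta\in A$ define
\[ j(\beta)_y(t):=k+\beta_{y+k}(t-k)\quad\mbox{if }k\in P_y\mbox{ and }k\leq t\leq k+L. \]
Then $j(\beta)_y\in H$, and it depends continuously on $y$ because $P_y$ is locally constant. From $P_{y+l}=P_y-l$ for $l\in\Z$ we see that $j(\beta)$ satisfies \eqref{eq.equiv}. Since $j(\beta)_y$ preserves each of the intervals $[k,k+L]$, $k\in P_y$, the map $j:A\to G$ is a homomorphism. It is continuous, because $j(\beta)$ and $\beta$ have the same maximal displacement.

{\it Step 3: the approximation.} Fix $\gamma\in F$. For all $y$ we have
\[ 0<D\leq\gamma_y(2D)<\gamma_y(L-2D)\leq L-D<L. \]
So for $y\in Y_0$ there is a unique $\beta_y\in\Homeo[0,L]$ which agrees with $\gamma_y$ on $[2D,L-2D]$ and is affine on $[0,2D]$ and on $[L-2D,L]$. It depends continuously on $y$, i.e.\ $\beta\in A$. By \eqref{eq.equiv},
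\[ j(\beta)_y(t)=\gamma_y(t)\quad\mbox{whenever }\mathrm{dist}(t,P_y)\geq2D. \]
Now let $y\in C$ and $|s|\leq r$. By the choice of $Y_0$, the set $P_y$ does not meet $[-N,N]$. The point $t=\gamma_y^{-1}(s)$ satisfies $|t|\leq r+D=N-2D$. Hence $j(\beta)_y(t)=\gamma_y(t)=s$, that is, $(\gamma j(\beta)^{-1})_y(s)=s$. This proves that $\gamma j(\beta)^{-1}\in U$, whence $F\subset Uj(A)$.
\end{proof}

We now come to the main result. Completeness refers to the two-sided uniformity.

\begin{thm}\label{t.main}
The topological group $(G,\tau_\fN)$ is separable, complete and extremely amenable. Its affine action on the compact convex metrizable set $P(S)$ is separately continuous and has no fixed point. In particular, this group has {\rm (F1)} and {\rm (F2)}, but neither {\rm (F3)} nor {\rm (F4)}.
\end{thm}

\begin{proof}
In view of Lemma \ref{l.nomeasure} and Propositions \ref{p.separate} and \ref{p.ea}, only separability and completeness remain to be shown. The topology which $G$ inherits from $C(Y,H)$ is second countable and finer than $\tau_\fN$. Hence $(G,\tau_\fN)$ is separable.

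The restriction maps embed $(G,\tau_\fN)$ into $\prod_{C\in\fN}C(C,H)$, which is complete as a product of Polish groups. We show that the image is closed. An element of its closure is a family of maps which agree on common domains. It therefore defines a map $\gamma:Y\to H$ which is continuous on each $C\in\fN$. Being a pointwise limit of elements of $G$, this map satisfies \eqref{eq.equiv}. A convergent sequence in $Y$ together with its limit is a countable compact set and thus belongs to $\fN$. Hence $\gamma$ is sequentially continuous. As $Y$ is metrizable, $\gamma\in G$.
\end{proof}

\begin{rem}
The group with two elements has (F4) but not (F1). Together with Theorem \ref{t.main}, this shows that the only implications between two of Mitchell's properties which hold for all topological groups are those contained in \eqref{eq.trivial}.
\end{rem}

\section{Examples}

\subsection{Countable groups}
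Varying the collection $\fC$, we see that the cardinal $\covM$ in hypothesis (H) cannot be improved in Theorem \ref{t.extreme}(1).

\begin{thm}\label{t.countable}
\begin{enumerate}
\item The least character of a countable, extremely amenable topological group without {\rm (F3)} is $\covM$.
\item There is a countable, extremely amenable topological group of character at most $2^{\aleph_0}$ without {\rm (F4)}.
\item The statement ``every countable amenable topological group of character at most $\aleph_1$ has {\rm (F4)}'' is independent of {\rm ZFC}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be the group from Section 4, and let $\Gamma$ be a countable subgroup which is dense for the topology inherited from $C(Y,H)$. Then $\Gamma$ is $\tau_\fC$-dense for every admissible $\fC$, so $(\Gamma,\tau_\fC)$ is extremely amenable by Proposition \ref{p.ea}. By Proposition \ref{p.separate}(2), a measure fixed by $\Gamma$ would be fixed by $G$. Hence, by Lemma \ref{l.nomeasure}, $\Gamma$ has no fixed point in $P(S)$ and thus none in $S$. Finally, \eqref{eq.base} shows that the character of $(\Gamma,\tau_\fC)$ is at most $|\fC|$.

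(1) The lower bound is Theorem \ref{t.extreme}(1). Cover $Y$ by $\covM$ nowhere dense sets. Taking closures and finite unions, we obtain an admissible $\fC$ of this cardinality. By Proposition \ref{p.separate}(1), $(\Gamma,\tau_\fC)$ does not have (F3).

(2) Take $\fC=\fN$, which has cardinality $2^{\aleph_0}$.

(3) By Theorem \ref{t.amenable}, the statement holds if $\covM>\aleph_1$. By (2), it fails under the continuum hypothesis.
\end{proof}

We do not know whether the bound $2^{\aleph_0}$ in (2) can be lowered to $\covM$.

\subsection{A minimal action which is not jointly continuous}
We show that one cannot take $Z=K$ in Theorem \ref{t.structure}. Let $K$ be the compact space of all pairs $(y,s)$ of $0$-$1$-sequences, indexed by $n\geq0$, such that
\[ s_n\equiv n \ (\mathrm{mod}\ 2)\ \mbox{ if }y_n=1,\qquad s_n=s_{n+1}\ \mbox{ if }y_n=0. \]
Thus $s_n$ is the parity of the first $k\geq n$ with $y_k=1$, provided that there is one. A point of $K$ is determined by $y$ and any tail of $s$.

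Let $\Gamma_n$ be the group of permutations of $\{0,1\}^n$, acting on the first $n$ digits of $y$, and let $\Gamma$ be the increasing union of these groups. An element of $\Gamma_n$ acts on $K$ by changing $y_0,\dots,y_{n-1}$, keeping $y_k$ and $s_k$ for $k\geq n$, and recomputing $s_{n-1},\dots,s_0$. This action is minimal. Indeed, given $(y,s),(y',s')\in K$ and $n$, we can change the first $n+2$ digits of $y$ into $y_0'\cdots y_{n-1}'$ followed by $10$ or $01$. For one of the two choices the new value of $s_n$ is $s_n'$, and then the image agrees with $(y',s')$ in all coordinates below $n$.

Let $U_n$ be the subgroup of those $g\in\Gamma$ which preserve the first $n$ digits of every $y$ and fix every $y$ with $y_k=0$ for all $k\geq n$. These subgroups decrease to $\{e\}$, and $\Gamma_n$ normalizes $U_n$. So they form a neighborhood base for a metrizable group topology on $\Gamma$.

The action on $K$ is separately continuous. If $y$ has only finitely many ones, then $(y,s)$ is fixed by $U_n$ for large $n$. Otherwise there are arbitrarily large $m$ with $y_m=1$, and for these $U_{m+1}$ preserves the coordinates $0,\dots,m$ of both $y$ and $s$. However, the transposition of the words $0^n10$ and $0^n01$ belongs to $U_n$ and changes $s_0$ at every point for which $y$ begins with $0^n10$. Hence the continuous function $s_0$ violates \eqref{eq.joint}, and the action is not jointly continuous.

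\subsection{Dense subgroups of Polish groups}
Since (F1) and (F2) pass to dense subgroups, Theorems \ref{t.extreme} and \ref{t.amenable} show that, among metrizable groups, so do (F3) and (F4). For example, give a dense free subgroup of $SO(3)$ the induced topology. Then each of its separately continuous actions has an invariant probability measure. Likewise, give Thompson's group $F$ the topology of uniform convergence, in which it is a dense subgroup of $\Homeo[0,1]$. Then each of its separately continuous actions has a fixed point.

\end{document}
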